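\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[margin=2.3cm]{geometry}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Spt}{\mathbf{Sp}}
\newcommand{\smu}{\overline{\mu_{M_G}}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\depth}{depth}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title{Secondary products in equivariant homology and Tate cohomology}
\author{Claude}
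\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaji and Tene constructed a secondary intersection product in the ordinary Borel homology of spaces over a $G$-manifold, in sufficiently high degrees.
We show that it is the boundary of the product on the Tate construction.
This extends it to generalised homology theories and to all classes of vanishing norm.
It also settles three problems which they left open: the product agrees with that of Greenlees and May, it is associative, and it is compatible with induction.
For a closed manifold, it depends only on the homotopy type of the Borel construction.
As an application, we prove that the Kreck product with field coefficients vanishes for every simply connected or adjoint compact Lie group of rank at least two,
and for every simple one except possibly the half-spin groups of rank at least ten.
It does not vanish for certain disconnected groups of rank two.
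\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact Lie group of dimension $d$ with Lie algebra $\g$, and let $M$ be a smooth $G$-manifold of dimension $m$.
Write $K_G$ for the Borel construction of a $G$-space $K$.
Let $h$ be a homotopy commutative ring spectrum, and assume that the bundles $ad(EG)=EG\times_G\g$ and $(TM)_G$ are $h$-oriented.
Equivariant maps $K\to M$ and $L\to M$, with homotopy pullback $Z$, give a homotopy pullback square
\begin{equation}\label{square}
\xymatrix{
Z_G \ar[d] \ar[r] & K_G \ar[d] \\
L_G \ar[r] & M_G.
}
\end{equation}
To this square Kaji and Tene \cite{KT} attach a primary product
\[
\mu_{M_G}: h_k(K_G)\otimes h_l(L_G)\to h_{k+l+d-m}(Z_G).
\]
For a commutative ring $R$, let $\dim_R(K)$ be the top degree in which $H_*(K;R)$ is non-zero.
They prove that $\mu_{M_G}$ vanishes in homology with coefficients in $R$ if either of the inequalities
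\begin{equation}\label{range}
k>\dim_R(K)-d,\qquad l>\dim_R(L)-d
\end{equation}
holds. When both hold, they construct a secondary product
\[
\smu: H_k(K_G;R)\otimes H_l(L_G;R)\to H_{k+l+d-m+1}(Z_G;R).
\]

We strengthen both results by means of the norm sequence. Put
\[
\check h_n(K)=\pi_n(h\wedge K_+)^{hG},\qquad \hat h_n(K)=\pi_n(h\wedge K_+)^{tG},
\]
the homotopy groups of the homotopy fixed points and of the Tate construction. There is an exact sequence
\begin{equation}\label{les}
\cdots\to \check h_{k+d+1}(K)\to \hat h_{k+d+1}(K)\xrightarrow{\partial} h_k(K_G)\xrightarrow{N}\check h_{k+d}(K)\to\cdots.
\end{equation}
In \S\ref{sec:vanishing} we replace the degree condition in the vanishing theorem by a necessary and sufficient one.

\begin{theorem}[Theorem \ref{vanishing}]
If $N(a)=0$ or $N(b)=0$, then $\mu_{M_G}(a\otimes b)=0$.
Conversely, let $h$ be ordinary homology with coefficients in $R$, and let $\dim_R(K)<\infty$.
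If $\mu_{BG}(a\otimes b)=0$ for all $L$ and $b$, then $N(a)=0$.
\end{theorem}

The classes of norm zero are those which lift to the Tate groups, and these groups have a product
$\bullet:\hat h_i(K)\otimes \hat h_j(L)\to \hat h_{i+j-m}(Z)$.
Our main result is proved in \S\ref{sec:secondary}.

\begin{theorem}[Theorem \ref{comparison}]\label{intro-main}
For every $h$, and all classes $a\in h_k(K_G)$ and $b\in h_l(L_G)$ of norm zero, the set
\[
a*b=\{\partial(x\bullet y)\mid \partial x=a,\ \partial y=b\}\subseteq h_{k+l+d-m+1}(Z_G)
\]
is a coset of an explicit subgroup.
For ordinary homology in the range \eqref{range}, all classes have norm zero, and $a*b$ is the single element $\pm\smu(a\otimes b)$.
\end{theorem}

Three problems about $\smu$ are left open in \cite{KT}:
its comparison with the product of Greenlees and May \cite[\S1]{KT},
its associativity \cite[\S5]{KT},
and a conjecture on the induction isomorphism \cite[\S6]{KT}, proved there for a point.
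We solve them in \S\ref{sec:properties}.

\begin{theorem}[Propositions \ref{associative} and \ref{GM}, Theorem \ref{invariance}]\label{intro-properties}
The following hold up to sign, with suitable orientations in \textup{(3)} and \textup{(4)}.
\begin{enumerate}
\item The product $\smu$ is associative and commutative. The secondary string product on $H_{>0}(LBG;R)$ is associative.
\item If $M$ is closed and $K=L=M$, then $\smu$ is Poincar\'e dual to the cup product in the Greenlees--May Tate cohomology of $M$.
\item If $G$ is a closed subgroup of a compact Lie group $G'$, then the identification $(G'\times_GM)_{G'}\simeq M_G$ preserves the secondary product.
\item For closed manifolds, every homotopy equivalence $M'_{G'}\simeq M_G$ preserves the secondary product.
\end{enumerate}
\end{theorem}

For $K=L=M=pt$, the secondary product is the Kreck product
\[
H_k(BG;R)\otimes H_l(BG;R)\to H_{k+l+d+1}(BG;R).
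\]
In rank at least two, it is shown in \cite[\S7]{KT} to vanish rationally,
and to vanish integrally for tori, $U(n)$, $SU(n)$, $Sp(n)$, $SO(n)$ and $G_2$.
The integral results use the known cohomology of these groups.
Theorem \ref{intro-main} allows us, in \S\ref{sec:Kreck}, to treat groups such as $E_8$ and $PU(n)$ without computing their cohomology.

\begin{theorem}[Theorem \ref{semisimple}, Proposition \ref{disconnected}]\label{intro-Kreck}
Let $G$ be connected and semisimple of rank at least two, and let $\kk$ be any field.
The Kreck product on $H_*(BG;\kk)$ vanishes if $G$ is simply connected, if $G$ is adjoint,
or if $G$ is simple and is not a half-spin group of rank at least ten.
On the other hand, for $p=2$ and $p=3$ there is a disconnected group of rank two whose mod $p$ Kreck product is non-zero.
\end{theorem}

We expect vanishing over a field for all connected groups of rank at least two, but we have not proved this.
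The semisimple cases which remain are listed in Theorem \ref{semisimple}.
With integral coefficients we obtain only the partial result of Corollary \ref{integral}.

We end the introduction with a word on earlier work.
For a finite group acting on a point, the comparison with Tate cohomology is due to Tene \cite{Te}.
Salomonsson \cite{Sa} studies the commutativity of the Kreck product, and an operad action behind it, by means of joins.
Rivera and Wang \cite{RW} describe the Goresky--Hingston product in a similar spirit, as part of a Tate--Hochschild product.
The norm and its universal property come from \cite{GM,Kl,NS}.
Part (4) of Theorem \ref{intro-properties} is a secondary and equivariant analogue of the homotopy invariance of the loop product \cite{CKS,GS}.
The link between depth and products in negative degrees is due to Benson and Carlson \cite{BC}.
The closest precedent for our numerical criterion, Proposition \ref{criterion}, is Kuhn's bound on depth \cite[Corollary 2.31]{Ku}.

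\section{The construction of the Tate product}\label{sec:Tate}

For a space $B$, let $\Spt^B$ be the stable $\infty$-category of local systems of spectra on $B$.
A \emph{$G$-spectrum} is an object of $\Spt^{BG}$, so that equivalences are detected on underlying spectra.
We give $h$ the trivial action and write $hK=h\wedge K_+$.
All signs denoted by $\pm$ depend only on degrees and dimensions.

\subsection{Norm sequences}
Call an object of $\Spt^B$ \emph{free} if it lies in the thick subcategory generated by the objects $b_!E$,
where $E$ is a spectrum and $b_!$ is left Kan extension from a point $b\in B$.
Compact objects are free, and the smash product of a free object with any object is free.
For $B=BG$, the generators are the induced spectra $G_+\wedge E$.

Let $\Phi:\Spt^B\to\Spt$ be an exact functor with natural products $\Phi(A)\wedge\Phi(A')\to\Phi(A\wedge A')$.
A \emph{norm sequence} for $\Phi$ is a cofibre sequence of functors
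\[
F\xrightarrow{N}\Phi\to\hat\Phi\xrightarrow{\partial}\Sigma F
\]
in which $F$ preserves colimits, $\hat\Phi$ vanishes on free objects, and $\hat\Phi$ has natural products compatible with those of $\Phi$.
We denote both products by $\times$.

Let $i:P\to A$ be a map with $P$ free, and let $\delta:A/P\to\Sigma P$ be its connecting map.
Since $\hat\Phi(P)=0$, we can form
\[
\lambda:\Phi(A/P)\to\hat\Phi(A/P)\simeq\hat\Phi(A).
\]

\begin{lem}\label{relative}
\begin{enumerate}
\item We have $\partial\lambda=F(i)N^{-1}\delta$.
If $x\in\pi_*\hat\Phi(A)$ and $\partial x=F(i)\bar a$, then $x=\lambda\tilde x$ for some $\tilde x$ with $\delta\tilde x=N(\bar a)$.
\item Let $P'\to A'$ be another map from a free object. Then $\lambda\tilde x\times\lambda\tilde y=\lambda(\tilde x\times\tilde y)$,
where the last $\lambda$ is associated to the fibre of $A\wedge A'\to A/P\wedge A'/P'$.
\item Any two norm sequences for $\Phi$ are related by an equivalence which is the identity on $\Phi$ and preserves the products on $\pi_*\hat\Phi$.
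\end{enumerate}
\end{lem}
\begin{proof}
As $N$ is an equivalence on $P$, there is a map of cofibre sequences
\[
\xymatrix{
\Phi(P)\ar[r]\ar[d]_{F(i)N^{-1}} & \Phi(A)\ar[r]\ar@{=}[d] & \Phi(A/P)\ar[d]^{\lambda}\\
F(A)\ar[r]^N & \Phi(A)\ar[r] & \hat\Phi(A).
}
\]
This gives the formula in (1).
If $\partial x=F(i)\bar a$, then $N(\bar a)$ maps to zero in $\pi_*\Phi(A)$, so $N(\bar a)=\delta\tilde x$ for some $\tilde x$.
The difference $x-\lambda\tilde x$ lies in the kernel of $\partial$.
It therefore comes from $\pi_*\Phi(A)$, and can be absorbed into $\tilde x$.

The fibre in (2) is an extension of $A/P\wedge P'$ by $P\wedge A'$, so it is free.
The formula follows from the naturality and compatibility of the products.

For (3), note that $F$ preserves filtered colimits and agrees with $\Phi$ on compact objects.
Hence $F$ is the left Kan extension of the restriction of $\Phi$ to the compact objects, and $N$ is the canonical map (compare \cite[Theorem I.4.1]{NS}).
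This determines the sequence.
Every element of $\pi_*F(A)$ comes from some compact $P\to A$, so (1) and (2) determine the products.
\end{proof}

\subsection{The norm and the bundle transfer}\label{sec:norm}
For a $G$-spectrum $A$, put $F(A)=(S^{\g}\wedge A)_{hG}$.
The orientation of $ad(EG)$ identifies $\pi_{k+d}F(hK)$ with $h_k(K_G)$.
Regard $G$ as the $(G\times G)$-manifold $(G\times G)/\Delta G$.
Its Pontryagin--Thom map is a $(G\times G)$-map
\[
\eta:S^0\to G^{-TG}=(G\times G)_+\wedge_{\Delta G}S^{-\g}.
\]
Smashing $\eta$ with $(S^\g\wedge A)\wedge(S^\g\wedge A')$ and taking homotopy orbits gives
\[
\tau:F(A)\wedge F(A')\to F(A\wedge A').
\]
This is the bundle transfer of \cite[\S2.1]{KT} for the diagonal of $BG$, twisted by $ad(EG)\times ad(EG)$.
Thus, for $A=hK$ and $A'=hL$, the map $\tau$ followed by the multiplication of $h$ induces $\pm\mu_{BG}$.

The orbits can be taken one factor at a time.
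Smash $\eta$ with $S^\g\wedge A$ alone, and take orbits for the first factor.
The result is a map $\nu:F(A)\to A$, equivariant for the second factor, which acts trivially on the source.
Its adjoint
\[
N:F(A)\to A^{hG}
\]
is the norm of \cite{Kl}.
For $A=G_+\wedge E$ it is an equivalence, by Atiyah duality for $G$.
Its cofibre $A^{tG}$ is lax symmetric monoidal, compatibly with $A^{hG}$ \cite[Theorem I.4.1]{NS}.
So we have a norm sequence for $(-)^{hG}$, and \eqref{les} is its homotopy sequence.
The sequence of Greenlees and May \cite{GM}, with cofibre $(\widetilde{E}G\wedge\Map(EG_+,A))^G$, is also a norm sequence.
By Lemma \ref{relative}(3), it agrees with ours, products included.

An element $u\in\pi_nA^{hG}$ is a $G$-map $S^n\to A$.
For $b\in\pi_*F(A')$, define the cap product by $u\cap b=F(u\wedge A')(b)$, and define $a\cap v$ symmetrically.
Naturality of $N$ and $\partial$ with respect to $u\wedge A'$ gives
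\begin{equation}\label{module}
N(u\cap b)=u\times N(b),\qquad \partial(u\times y)=\pm u\cap\partial y .
\end{equation}
By construction $\tau=F(\nu\wedge A')$, where we identify $F(A)\wedge F(A')$ with $F(F(A)\wedge A')$.
Therefore
\begin{equation}\label{mu-norm}
\mu_{BG}(a\otimes b)=\pm N(a)\cap b,\qquad N\big(\mu_{BG}(a\otimes b)\big)=\pm N(a)\times N(b).
\end{equation}

\subsection{The umkehr map of the diagonal}\label{sec:umkehr}
Replace $K\to M$ and $L\to M$ by their mapping path fibrations, so that $Z=K\times_ML$.
An invariant tubular neighbourhood of the diagonal of $M$ identifies the homotopy cofibre of $(K\times L)\setminus Z\to K\times L$ with the Thom space $Z^{TM}$.
The Thom class of $(TM)_G$ is a $G$-map $M^{TM}\to\Sigma^mh$.
Collapsing and then capping with it gives a map of $G$-spectra
\[
\Delta^!:h(K\times L)\to\Sigma^mhZ.
\]
On homotopy orbits this is the umkehr map $\hat\Delta_G^!$ of \cite[\S2]{KT}, so $\mu_{M_G}=\Delta^!\circ\mu_{BG}$.
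Since it is a map of $G$-spectra, it acts on the whole sequence \eqref{les}.

\begin{dfn}
The \emph{Tate product} of $x\in\hat h_i(K)$ and $y\in\hat h_j(L)$ is
$x\bullet y=\Delta^!(x\times y)\in\hat h_{i+j-m}(Z)$.
\end{dfn}

\begin{lem}\label{Tate-associative}
The Tate product is associative and commutative up to sign.
\end{lem}
\begin{proof}
This holds for $\times$, so we need only consider $\Delta^!$.
By transitivity of collapse maps, both iterates of $\Delta^!$ are given by collapsing onto the small diagonal of $M^3$ and capping with the product of two Thom classes.
The two identifications of the normal bundle with $TM\oplus TM$ differ by a constant matrix in $GL_2(\mathbb R)$.
Such a matrix is joined by a path to the identity or to the transposition.
As $h$ is homotopy commutative, it changes the product of Thom classes by at most $(-1)^m$.

Interchanging $K$ and $L$ acts by $-1$ on the normal bundle $TM$.
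Applying the previous observation to the matrix $\mathrm{diag}(-1,1)$ shows that this multiplies the Thom class by $(-1)^m$.
All the homotopies used are equivariant.
\end{proof}

\section{Vanishing of $\mu_{M_G}$}\label{sec:vanishing}

\begin{thm}[Vanishing of the primary product]\label{vanishing}
Let $a\in h_k(K_G)$ and $b\in h_l(L_G)$.
\begin{enumerate}
\item We have $\mu_{M_G}(a\otimes b)=\pm\Delta^!(N(a)\cap b)=\pm\Delta^!(a\cap N(b))$.
In particular, the product vanishes if $N(a)=0$ or $N(b)=0$.
\item Let $h=HR$ and $\dim_R(K)<\infty$.
If $\mu_{BG}(a\otimes b)=0$ for every $G$-space $L$ and every $b\in h_*(L_G)$, then $N(a)=0$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (1) follows from \eqref{mu-norm} and its mirror image.

For (2), view $N(a)$ as a section of the local system $hK$ over $BG$.
The homotopy groups of $hK$ are bounded above, and $BG$ has a model with finite skeleta.
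So it suffices to show that $N(a)$ vanishes over a sufficiently high skeleton $X$.
Up to homotopy, $X$ is a retract of a closed stably framed manifold $X'$, namely the double of a regular neighbourhood of $X$ in a Euclidean space.
Let $L$ be the principal bundle classified by $X'\to X\to BG$, and let $b=[X']\in h_*(L_G)$.
By \eqref{mu-norm}, the cap product of $N(a)|_{X'}$ with $[X']$ is zero.
Poincar\'e duality with coefficients in the local system $hK$ (see \cite{CK}) gives $N(a)|_{X'}=0$, and hence $N(a)|_X=0$.
\end{proof}

For $h=HR$, the group $\check h_n(K)$ vanishes when $n>\dim_R(K)$.
Consequently
\begin{equation}\label{iso}
\partial:\hat h_{k+d+1}(K)\xrightarrow{\ \cong\ }H_k(K_G;R)\qquad\text{for }k>\dim_R(K)-d.
\end{equation}
In these degrees the norm is zero, and we recover the vanishing theorem of \cite[\S3]{KT}.
The norm often vanishes outside this range too.

\begin{ex}
Let $d>0$, let $R$ be a field, and let $G$ act trivially on $K$.
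The norm of a point is zero for degree reasons, and $HR\wedge K_+$ is a sum of shifts of $HR$.
So $N$ is zero on all of $H_*(K_G;R)$.
For a generalised theory, take $h=MU$, $G=S^1$ and $K=pt$. Here $N$ is zero by parity.
\end{ex}

\section{The secondary product}\label{sec:secondary}

\begin{dfn}
For $a\in h_k(K_G)$ and $b\in h_l(L_G)$ with $N(a)=0$ and $N(b)=0$, the \emph{secondary product} is
\[
a*b=\{\partial(x\bullet y)\mid \partial x=a,\ \partial y=b\}\subseteq h_{k+l+d-m+1}(Z_G).
\]
\end{dfn}

This set is non-empty by \eqref{les}, and its elements again have norm zero.
It is natural for equivariant maps over $M$ and for maps of ring spectra.

\begin{thm}\label{comparison}
\begin{enumerate}
\item The set $a*b$ is a coset of the subgroup
\[
\Delta^!\big(\check h_{k+d+1}(K)\cap b+a\cap\check h_{l+d+1}(L)\big).
\]
\item Let $h=HR$ and assume \eqref{range}. Then $a*b$ is defined for all $a$ and $b$, and consists of the single element $\pm\smu(a\otimes b)$.
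\end{enumerate}
\end{thm}
\begin{proof}
The lifts $x$ and $y$ can be changed by the images of arbitrary classes $u\in\check h_{k+d+1}(K)$ and $v\in\check h_{l+d+1}(L)$.
We have $\partial(u\times v)=0$.
So by \eqref{module}, the class $\partial(x\times y)$ changes by $\pm u\cap b\pm a\cap v$.
This proves (1).

In the situation of (2), the lifts $x$ and $y$ exist and are unique by \eqref{iso}.
We recall the definition of $\smu$ from \cite[\S4]{KT}, in equivariant terms.
Choose CW-complexes of dimensions $k$ and $l$ mapping to $K_G$ and $L_G$, with classes $\bar a$ and $\bar b$ that map to $a$ and $b$.
Let $S$ and $T$ be the induced principal $G$-bundles over these complexes.
They map equivariantly to $K$ and $L$, and after passing to mapping cylinders we may assume $S\subseteq K$ and $T\subseteq L$.
Put
\[
J=(S\times L)\cup(K\times T),
\]
and let $q:J\to K\times L$ be the inclusion.
By \eqref{range}, the homology of $(S\times L)_G$ and $(K\times T)_G$ vanishes in degrees at least $k+l+d$.
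So the Mayer--Vietoris boundary
\[
\partial_{MV}:H_{k+l+d+1}(J_G;R)\to H_{k+l+d}((S\times T)_G;R)
\]
is an isomorphism. By definition,
\begin{equation}\label{KT-definition}
\smu(a\otimes b)=\Delta^!\,q_*\,\partial_{MV}^{-1}\,\mu_{BG}(\bar a\otimes\bar b).
\end{equation}

The spaces $S$ and $T$ are finite-dimensional free $G$-complexes.
Hence the $G$-spectra $hS$, $hT$, $h(S\times T)$ and $hJ$ are free, and $N$ is an equivalence on each of them.
Lemma \ref{relative}(1) provides relative classes
\[
\tilde x\in\check h_{k+d+1}(K,S),\qquad \tilde y\in\check h_{l+d+1}(L,T)
\]
with $\lambda\tilde x=x$, $\lambda\tilde y=y$, $\delta\tilde x=N(\bar a)$ and $\delta\tilde y=N(\bar b)$.
Their product lies in $\check h_*(K\times L,J)$. Define
\[
w=N^{-1}\delta(\tilde x\times\tilde y)\in H_{k+l+d+1}(J_G;R).
\]
By Lemma \ref{relative}(1) and (2),
\begin{equation}\label{first}
q_*w=\partial\lambda(\tilde x\times\tilde y)=\partial(x\times y).
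\end{equation}

Now consider the composite of equivariant connecting maps
\[
K/S\wedge L/T=(K\times L)/J\xrightarrow{\delta}\Sigma J_+\xrightarrow{\partial_{MV}}\Sigma^2(S\times T)_+.
\]
Up to sign it is the smash product of the connecting maps of $(K,S)$ and $(L,T)$.
Using the naturality of $N$ and then \eqref{mu-norm}, we find
\[
N(\partial_{MV}w)=\pm\delta\tilde x\times\delta\tilde y=\pm N(\bar a)\times N(\bar b)=\pm N\big(\mu_{BG}(\bar a\otimes\bar b)\big).
\]
Since $N$ is injective for $S\times T$, it follows that $\partial_{MV}w=\pm\mu_{BG}(\bar a\otimes\bar b)$.
Together with \eqref{KT-definition} and \eqref{first}, this gives
\[
\smu(a\otimes b)=\pm\Delta^!q_*w=\pm\Delta^!\partial(x\times y)=\pm\partial(x\bullet y).\qedhere
\]
\end{proof}

\section{Properties of the secondary product}\label{sec:properties}

The difficulty in iterating \eqref{KT-definition} is that $J_G$ need not have the dimension of the class it carries.
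Theorem \ref{comparison} removes this difficulty.

\begin{prop}[Associativity]\label{associative}
Let $a$, $b$ and $c$ be classes in the Borel homology of three $G$-spaces over $M$, with coefficients in $R$. Then
\[
\smu\big(\smu(a\otimes b)\otimes c\big)=\pm\smu\big(a\otimes\smu(b\otimes c)\big),\qquad
\smu(a\otimes b)=\pm\smu(b\otimes a)
\]
whenever the products are defined.
The secondary string product $\overline\psi$ on $H_{>0}(LBG;R)$ is associative up to sign.
\end{prop}
\begin{proof}
Let $x$, $y$ and $z$ be the lifts of $a$, $b$ and $c$.
By Theorem \ref{comparison}, the lift of $\smu(a\otimes b)$ is $\pm x\bullet y$.
So both triple products equal $\pm\partial(x\bullet y\bullet z)$, by Lemma \ref{Tate-associative}.
The same lemma gives commutativity.

For the last statement, write $LBG=K_G$, where $K$ is $G$ with the conjugation action.
The product $\overline\psi$ is $\overline{\mu_{BG}}$ followed by the map induced by the multiplication $K\times K\to K$ (see \cite[\S2 and \S6]{KT}).
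Under \eqref{iso} it is therefore, up to sign, the Pontryagin product on $\hat h_*(K)$, which is associative.
\end{proof}

The remaining properties use Poincar\'e duality with local coefficients, which we recall from \cite{CK}.
An object $A$ of $\Spt^{M_G}$ is an equivariant local system on $M$.
Its compactly supported sections form the $G$-spectrum
\[
\Gamma_c(M;A)=\colim_C\Gamma(M,M\setminus C;A),
\]
where $C$ runs over the compact invariant subsets of $M$.
Collapsing onto the diagonal of $M\times M$ gives a natural equivalence
\begin{equation}\label{PD}
\colim_M\,(S^{-TM}\wedge A)\simeq\Gamma_c(M;A).
\end{equation}
Under this equivalence, the collapse onto a closed submanifold corresponds to restriction of sections.
With invariant tubular neighbourhoods, these constructions are equivariant.

Let $A_K$ be the local system with fibres $hK_x$, where $K_x$ is the homotopy fibre of $K_G\to M_G$ over $x$.
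Then \eqref{PD} and the Thom isomorphism give
\begin{equation}\label{PD-K}
\Sigma^{-m}hK\simeq\Gamma_c(M;A_K).
\end{equation}
The map $\Delta^!$ corresponds to restriction from $M\times M$ to the diagonal.
Thus, up to sign, $\bullet$ is induced by the fibrewise product of sections, for the pairing $A_K\wedge A_L\to A_Z$.

\begin{prop}[Comparison with Tate cohomology]\label{GM}
Let $M$ be closed, and let $\hat H^*_G(M;R)$ be its Greenlees--May Tate cohomology.
For $k>m-d$, Poincar\'e duality and $\partial$ give isomorphisms
\[
\hat H_G^{\,m-d-1-k}(M;R)\cong H_k(M_G;R),
\]
which carry the cup product to $\pm\smu$.
\end{prop}
\begin{proof}
Take $h=HR$ and $K=L=M$. Then $\Gamma_c(M;A_M)=\Map(M_+,h)$, with its usual product.
Since $M$ is a finite $G$-complex, the ring $\pi_{-*}\Map(M_+,h)^{tG}$ is $\hat H^*_G(M;R)$, by \S\ref{sec:norm}.
Now apply \eqref{PD-K}, \eqref{iso} and Theorem \ref{comparison}.
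\end{proof}

\begin{thm}[Induction and homotopy invariance]\label{invariance}
Let $G'$ be a compact Lie group with $ad(EG')$ oriented, and let $M'$ be a smooth $G'$-manifold.
Identify $M'_{G'}$ with $B=M_G$ in one of the following ways.
\begin{enumerate}
\item $G$ is a closed subgroup of $G'$, $M'=G'\times_GM$, and the identification is the standard one.
\item $M$ and $M'$ are closed, and the identification is any homotopy equivalence.
\end{enumerate}
Then $(TM')_{G'}$ has an orientation with the following property.
For all pairs of spaces over $B$, the secondary products associated to $(M,G)$ and to $(M',G')$ have the same domain and agree up to sign.
\end{thm}
\begin{proof}
We first note that the functors $\Gamma_c(M;A)^{hG}$ and $\Gamma_c(M';A)^{hG'}$ on $\Spt^B$ agree, together with their products.
In case (2), both are the functor of sections over $B$.
In case (1), the compact invariant subsets of $M'$ are the sets $G'\times_GC$.
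The sections supported on $G'\times_GC$ are coinduced from the sections over $M$ supported on $C$.
Coinduction commutes with colimits, because $G'/G$ is a finite complex.
So $\Gamma_c(M';A)$ is coinduced from $\Gamma_c(M;A)$, and restriction to $M$ gives the required equivalence.
Call the common functor $\Phi$.

Next, composing the norm sequence of $G$ with $\Gamma_c(M;-)$ gives a norm sequence for $\Phi$.
Indeed, by \eqref{PD} the functor $\Gamma_c(M;-)$ preserves colimits and takes $b_!E$ to an induced $G$-spectrum.
The first term of this sequence is
\[
A\mapsto\colim_B\,(D\wedge A),\qquad D=S^{\g-TM}.
\]
In the same way, $(M',G')$ gives a norm sequence for $\Phi$, with $D'=S^{\g'-TM'}$ in place of $D$.
By Lemma \ref{relative}(3), the two sequences are equivalent, compatibly with products.

The assignment $D\mapsto\colim_B(D\wedge-)$ is an equivalence from $\Spt^B$ to the colimit-preserving functors $\Spt^B\to\Spt$.
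Hence the equivalence between the first terms is induced by an equivalence $D'\simeq D$ of spherical fibrations.
Use it to transport the orientation of $D$ to $D'$.
Together with the orientation of $ad(EG')$, this determines an orientation of $(TM')_{G'}$.
For this choice, the equivalence induces the identity of $h_*(K_G)$ when $A=A_K$.
It therefore identifies the kernels of the norms and the maps $\partial$, and it identifies the Tate products up to sign.
These data determine the secondary product.
\end{proof}

By Theorem \ref{comparison}(2), case (1) with $h=HR$ and $K=L=M$ is the conjecture of \cite[\S6]{KT}.

\section{Computation of the Kreck product}\label{sec:Kreck}

In this section $d>0$, and coefficients are in a field $\kk$ of characteristic $p$.
Write $H=H\kk$ and $\hat H^n=\pi_{-n}H^{tG}$.
The sequence \eqref{les} shows that $\hat H^n=H^n(BG)$ for $n\ge0$, that $\hat H^n=0$ for $-d\le n<0$, and that
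\[
\partial:\hat H^{-d-1-j}\cong H_j(BG)\qquad(j\ge0).
\]
By \eqref{module}, multiplication by $w\in H^*(BG)$ corresponds, up to sign, to the cap product with $w$.
In particular, the pairing
\begin{equation}\label{pairing}
H^j(BG)\otimes\hat H^{-d-1-j}\to\hat H^{-d-1}\cong\kk
\end{equation}
is perfect.
By Theorem \ref{comparison}, the Kreck product is, up to sign, the product on the negative part $\hat H^-$ of $\hat H^*$.

We use the following facts about a closed subgroup $L\subseteq G$.
\begin{enumerate}
\item[(F1)] $H^*(BL)$ is a finitely generated module over the Noetherian ring $H^*(BG)$.
So its depth as a module equals its depth as a ring.
\item[(F2)] If $E\subseteq L$ is a central elementary abelian $p$-subgroup, then $\depth H^*(BL)\ge\operatorname{rank}E$.
A class whose restriction to $E$ is a non-zero-divisor is itself a non-zero-divisor \cite{Du,BH}.
\item[(F3)] If $L$ is connected and $H^*(L;\Z)$ has no $p$-torsion, then $H^*(BL)$ is polynomial on $\operatorname{rank}L$ generators.
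For a simple group, odd torsion occurs only for non-simply connected groups of type $A$,
for $F_4$, $E_6$, $E_7$, $E_8$ at $p=3$, and for $E_8$ at $p=5$ \cite{Bo}.
\end{enumerate}

\subsection{A criterion for vanishing}
Here $G$ is connected.
Call a finite $G$-CW-complex \emph{deep} if, for each cell $G/L\times D^j$, the group $L$ is connected and $\depth H^*(BL)\ge j+2$.
The following lemma uses stable Koszul complexes in the manner of Greenlees \cite{Gr}.

\begin{lem}\label{deep}
Let $X$ be deep. Let $y\in\hat H^{-d-1-i}$, and suppose that $\partial y$ lies in the image of $H_i(X_G)\to H_i(BG)$.
Then $\zeta y=0$ for every $\zeta\in H^n(BG)$ with $n>i$.
\end{lem}
\begin{proof}
Let $C$ be the fibre of the $G$-map $\zeta:H\to\Sigma^nH$, and put $A=C\wedge X_+$.
We claim that the norm $\pi_*F(A)\to\pi_*A^{hG}$ is zero.

The norm is a map of modules over $\Lambda=H^{hG}$.
Choose a homogeneous system of parameters $z_1,\dots,z_s$ of even degrees in $H^*(BG)$.
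Let $\mathcal K$ be the tensor product over $\Lambda$ of the fibres of the maps $\Lambda\to\Lambda[z_j^{-1}]$.
The spectrum $F(A)$ is bounded below, so $F(A)[z_j^{-1}]=0$ for every $j$, and $\mathcal K\otimes_\Lambda F(A)\simeq F(A)$.
Hence the norm factors through
\begin{equation}\label{Koszul}
\mathcal K\otimes_\Lambda A^{hG}\to A^{hG}.
\end{equation}

We now introduce finite increasing filtrations.
Filter $X$ by skeleta.
Filter $C$ with $\Sigma^{n-1}H$ in index $0$ and the quotient $H$ in index $1$.
This filters $A^{hG}$ in non-negative indices.
By Poincar\'e duality, $\pi_*(H\wedge G/L_+)^{hG}$ is a shift of $H^*(BL)$.
So the $E^1$-term of $A^{hG}$ is a complex $D_*$ of $H^*(BG)$-modules,
in which $D_t$ is a sum of shifts of the modules $H^*(BL)$ for the cells of dimensions $t$ and $t-1$.
Since $X$ is deep, the local cohomology $H^q_{(z)}(D_t)$ vanishes for $q\le t$.

Filter $\mathcal K$ so that the terms with $q$ of the parameters inverted have index $-q$.
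The $E^1$-term of $\mathcal K\otimes_\Lambda A^{hG}$ is then the total complex of the stable Koszul complex tensored with $D_*$, indexed by $t-q$.
By the vanishing of local cohomology, its $E^2$-term is zero in all non-negative indices.
Thus every homotopy class of $\mathcal K\otimes_\Lambda A^{hG}$ comes from filtration $-1$.
The map \eqref{Koszul} preserves the filtrations, and filtration $-1$ of its target is zero.
This proves the claim.

Lift $\partial y$ to $H_i(X_G)$.
The cap product of the lift with $\zeta$ is zero, as $n>i$, so it lifts further to $\pi_*F(A)$.
Let $a\in\pi_*F(C)$ be the image of this class under $X\to pt$.
By the claim $N(a)=0$, so $a=\partial y'$ for some $y'\in\pi_*C^{tG}$.
The image of $y'$ in $\hat H^-$ has boundary $\partial y$, and so equals $y$.
Therefore $\zeta y=0$.
\end{proof}

Call an integer $c\ge0$ \emph{admissible} if there is a deep complex $X$ such that $H_i(X_G)\to H_i(BG)$ is surjective for all $i<c$.

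\begin{prop}\label{criterion}
The Kreck product on $H_*(BG)$ vanishes in each of the following cases.
\begin{enumerate}
\item $\depth H^*(BG)\ge2$.
\item $H^*(BG)$ has a non-zero-divisor $\zeta$ of degree $n$ with $0<n\le d+2c$, where $c$ is admissible.
\end{enumerate}
\end{prop}
Case (1) is the analogue for connected groups of the theorem of Benson and Carlson \cite{BC}.
\begin{proof}
In both cases there is a non-zero-divisor $\zeta$ of positive degree.
The cap product with $\zeta$ is then surjective on $H_*(BG)$, so each element of $\hat H^-$ is divisible by all powers of $\zeta$.
It suffices to show that each $x\in\hat H^-$ is killed by some power $\zeta^e$,
for then $xy=x\zeta^ey'=0$ for every $y\in\hat H^-$.

In case (1) a point is deep, and Lemma \ref{deep} applies to high powers of $\zeta$.

In case (2) we show that $\zeta\hat H^-\subseteq\hat H^-$, which suffices for degree reasons.
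Suppose that $x\in\hat H^{-d-1-i}$ and that $\zeta x$ is a non-zero element of $H^j(BG)$, where $i,j\ge0$.
By \eqref{pairing}, there is $y\in\hat H^{-d-1-j}$ with $\zeta xy\ne0$.
Now $i+j=n-d-1<2c$.
So $i$ and $j$ are both less than $n$, and one of them is less than $c$.
Lemma \ref{deep} gives $\zeta x=0$ or $\zeta y=0$, which is a contradiction.
\end{proof}

We obtain deep complexes from the adjoint representation.
Let $G$ be semisimple of rank $r\ge2$, with maximal torus $T$ and set of simple roots $\Pi$.
For $I\subseteq\Pi$, let $L_I\supseteq T$ be the connected Levi subgroup with simple roots $I$.
Its centre has dimension $r-|I|$.

\begin{lem}\label{admissible}
Let $p>0$.
\begin{enumerate}
\item The number $c(G)=\min\{\dim[L_I,L_I] : |I|=r-1\}$ is admissible.
\item If $G=E_8$ and $p$ is odd, then $78$ is admissible.
\end{enumerate}
\end{lem}
\begin{proof}
Each $\xi\in\g$ is conjugate to a unique point of the closed Weyl chamber.
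So the simple roots define continuous invariant functions $\alpha:\g\to[0,\infty)$.
Put $I(\xi)=\{\alpha\in\Pi\mid\alpha(\xi)=0\}$.
The stabiliser of a point $\xi$ of the chamber is $L_{I(\xi)}$.
Hence the elements of $\g$ with $I(\xi)=I$ form a submanifold of codimension $\dim[L_I,L_I]$.

Let $U\subseteq\g$ be an open set whose complement is a union of such strata, each of codimension at least $c$.
Then $H_i(\g,U)=0$ for $i<c$, so $H_i(U_G)\to H_i(BG)$ is surjective for $i<c$.
It is therefore enough to map $U$ equivariantly to a deep complex.

Let $Y$ be a finite simplicial complex, with a subset $I_\sigma\subseteq\Pi$ for each simplex $\sigma$, which grows on passing to faces.
Collapsing $G/T$ to $G/L_{I_\sigma}$ over the interior of $\sigma$ turns $G/T\times Y$ into a $G$-CW-complex $X$ with cells $G/L_{I_\sigma}\times\sigma$.
The space $\g$ is obtained from the product of $G/T$ and the chamber in the same way.
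So an invariant map $\varphi:U\to Y$ lifts to a $G$-map $U\to X$,
provided that $I(\xi)\subseteq I_\sigma$ whenever $\varphi(\xi)$ is in the interior of $\sigma$.

For (1), take $U=\{\xi : |I(\xi)|\le r-2\}$.
Let $Y$ be the order complex of the subsets of $\Pi$ of size at most $r-2$, and let $I_\sigma$ be the smallest member of the chain $\sigma$.
If $\sigma$ has dimension $j$, then $r-|I_\sigma|\ge j+2$, so $X$ is deep by (F2).
For a vertex $I$ of $Y$, put
\[
t_I(\xi)=\max\Big(0,\ \min_{\alpha\notin I}\alpha(\xi)-\max_{\alpha\in I}\alpha(\xi)\Big),
\]
where an empty maximum is zero.
The sets $I$ with $t_I(\xi)>0$ form a chain whose smallest member is $I(\xi)$.
After normalisation, the $t_I$ are the barycentric coordinates of a suitable map $\varphi$.

For (2), let $J\subseteq\Pi$ be the subdiagram of type $E_6$, and take $U=\{\xi : J\not\subseteq I(\xi)\}$.
The strata in its complement have codimension at least $\dim E_6=78$.
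Let $Y$ be the $5$-simplex with vertex set $J$, and let $I_\sigma=\Pi\setminus\sigma$.
Define $\varphi$ by normalising $(\alpha(\xi))_{\alpha\in J}$.
The derived group of each $L_{I_\sigma}$ is simply connected with factors of types $A$ and $D$, so $L_{I_\sigma}$ has no odd torsion.
By (F3), $H^*(BL_{I_\sigma})$ has depth $8$, and $X$ is deep.
\end{proof}

\subsection{Semisimple groups}
The \emph{simple factors} of a semisimple group are its minimal non-trivial connected normal subgroups.
The half-spin group $Ss(4n)$ is the image of $Spin(4n)$ in a half-spin representation. It has rank $2n$.

\begin{thm}[Vanishing of the Kreck product]\label{semisimple}
Let $G$ be connected and semisimple of rank $r\ge2$.
The Kreck product on $H_*(BG;\kk)$ vanishes, except possibly when $p>0$ and one of the following holds:
\begin{enumerate}
\item[(a)] $G$ has at least two simple factors, and some element of order $p$ lies in all of them;
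\item[(b)] $p=2$ and $G=Ss(4n)$ with $n\ge5$.
\end{enumerate}
In particular, it vanishes over every field if $G$ is simply connected or adjoint.
\end{thm}
\begin{proof}
By (F3) and Proposition \ref{criterion}(1), we may assume that $p>0$ and that $H^*(G;\Z)$ has $p$-torsion.
Let $W_p$ be a Sylow $p$-subgroup of the Weyl group, and let $G_p$ be its preimage in the normaliser of $T$.
The Euler characteristic of $G/G_p$ is prime to $p$.
So the Becker--Gottlieb transfer makes $H^*(BG)$ a direct summand of the module $H^*(BG_p)$.

Let $E$ be the group of $W_p$-fixed elements of order dividing $p$ in $T$. It is central in $G_p$.
It meets every simple factor non-trivially, since a $p$-group acting on a non-trivial finite $p$-group fixes a non-trivial element.
If $E$ has rank at least two, then $\depth H^*(BG)\ge2$ by (F1) and (F2), and we are done.
Otherwise $E=\langle z\rangle$ lies in every simple factor. As (a) is excluded, $G$ is then simple.

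By (F2), a class in $H^*(BG)$ whose restriction to $\langle z\rangle$ is not nilpotent is a non-zero-divisor.
Representations $V$ of $G$ supply such classes.
We can take $c_e(V)$ if $V$ is complex, or $w_e(V)$ if $V$ is real and $p=2$, where $e=\dim V-\dim V^z$.
If $z$ acts on a complex $V$ by a non-trivial scalar, we can also take $c_q(V)$, where $q$ is the largest power of $p$ dividing $\dim V$.
It remains to find one whose degree is small enough for Proposition \ref{criterion}(2).

\emph{Suppose that $z$ is central in $G$.}
If $G=Spin(n)$, then $p=2$, and $H^*(BG)$ is the quotient of a polynomial ring by a regular sequence \cite{Q}.
It is thus Cohen--Macaulay of dimension at least $r$, and Proposition \ref{criterion}(1) applies.
As (b) is excluded and $Ss(8)\cong SO(8)$, the other simple groups with non-trivial centre are those in the following table.
In each row, the centre acts faithfully on $V$.
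\[
\begin{array}{l|l|l|l}
G & V & \text{degree of }\zeta & d\\ \hline
SU(n)/\mu_s,\ n\ge3 & \Lambda^s\C^n & 2q\le2n & n^2-1\\
Sp(n),\ n\ge2 & \C^{2n} & 4n & 2n^2+n\\
SO(2n),\ n\ge4 & \mathbb R^{2n} & 2n & 2n^2-n\\
Ss(12) & \C^{32} & 64 & 66\\
Ss(16) & \mathbb R^{128} & 128 & 120\\
E_6 & \C^{27} & 54 & 78\\
E_7 & \C^{56} & 112 & 133
\end{array}
\]
In the first row we use the fact that a prime power dividing $\binom ns$ is at most $n$.
The degree is at most $d$ in all rows but that of $Ss(16)$.
There $c(G)\ge r-1=7$, so the degree is at most $d+2c(G)$.

\emph{Suppose that $z$ is not central.}
Put $e=d-\dim\g^z$, so that $0<e\le d-r$.
If $p=2$, take $\zeta=w_e(\g)$.
If $p$ is odd, take $\zeta=c_e(\g\otimes\C)$, of degree $2e$, and consider the groups listed in (F3).
In type $A_{n-1}$ we have $c(G)\ge n^2/2-2$, and hence
\[
2e\le2d-4<d+2c(G).
\]
For the exceptional types we use Reeder's inequality \cite[Theorem 1]{Re}:
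an automorphism of order $p$ of a simple Lie algebra of dimension $d$ and rank $r$ has a fixed subalgebra of dimension at least $(d-r)/p$.
This gives the bounds on $2e$ below.
The numbers $c$ come from Lemma \ref{admissible}, part (1) in the first three rows and part (2) in the last two.
\[
\begin{array}{l|c|c|c|l|c}
\text{type} & p & d & 2e\le & c & d+2c\\ \hline
F_4 & 3 & 52 & 72 & 11\ \ (A_2A_1) & 74\\
E_6 & 3 & 78 & 108 & 19\ \ (A_2A_2A_1) & 116\\
E_7 & 3 & 133 & 182 & 26\ \ (A_3A_2A_1) & 185\\
E_8 & 3 & 248 & 336 & 78 & 404\\
E_8 & 5 & 248 & 400 & 78 & 404
\end{array}
\]
In every case $2e\le d+2c$, so the product vanishes.

Finally, a simply connected or adjoint group is the direct product of its simple factors and is not a half-spin group, so neither (a) nor (b) holds.
\end{proof}

\begin{cor}\label{integral}
The Kreck product on $H_*(BG;\Z)$ vanishes for $Spin(n)$ with $n\ge4$, for $F_4$, for the simply connected $E_6$, and for $PU(n)$ with $n\ge3$ square-free.
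\end{cor}
\begin{proof}
The product is natural in the coefficients.
By Theorem \ref{semisimple}, an integral product is therefore a torsion element which is divisible by every prime.
It is zero provided that the torsion of $H_*(BG;\Z)$ has square-free exponent.
For $Spin(n)$, all torsion has order two \cite{Ko}.
For the other groups, the torsion is killed by the torsion index, which is $6$, $6$ and $n$ respectively (see \cite{To}).
\end{proof}

\begin{rem}
Proposition \ref{criterion}(2) still applies to small groups of type (a).
It does not settle (a) or (b) in general.
The dimensions of the representations which detect $z$ can grow exponentially with the rank, whereas $d+2c(G)\le3d$.
\end{rem}

\subsection{Disconnected groups}
The rational vanishing result of \cite[\S7]{KT} needs only a hypothesis on the rank.
The following examples show that this is no longer true in positive characteristic.

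\begin{prop}\label{disconnected}
For $p=2$ and $p=3$, there is a compact Lie group $G$ with identity component $T^2$ and orientation preserving adjoint action,
such that the Kreck product on $H_*(BG;\mathbb F_p)$ is non-zero.
\end{prop}
\begin{proof}
For $p=3$, let $V=\C^3$.
Let $G$ be generated by the diagonal torus $T$ of $SU(3)$ and the matrix $g=e^{2\pi i/9}\sigma$, where $\sigma$ permutes the coordinates cyclically.
Then $G/T\cong\Z/3$, and $(tg^{\pm1})^3=e^{\pm2\pi i/3}$ for all $t\in T$.

For $p=2$, let $V=\mathbb H^2$.
Let $G$ be generated by the diagonal torus $T$ of $Sp(2)$ and
$g=\left(\begin{smallmatrix}0&1\\ j&0\end{smallmatrix}\right)$.
Then $G/T\cong\Z/4$.
Every element of $Tg^2$ has square $-1$, and every element of $Tg^{\pm1}$ has its square in $Tg^2$.

In both cases $G$ acts on $\g$ by rotations.
Every element outside $T$ has a power which is a non-trivial scalar, and so has no fixed point on the unit sphere $S(V)$.
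The torus acts freely on the vectors with at least two non-zero coordinates.
Hence $G$ acts freely on the complement in $S(V)$ of the union $\Sigma$ of the $p$ coordinate spheres.
It permutes these spheres through a surjection $G\to\Z/p$.
This surjection is a non-zero class $\chi\in H^1(BG)$, which restricts to zero on $\Sigma_G$.

Since $S(V)$ is obtained from $\Sigma$ by attaching finitely many free cells, restriction gives an equivalence
\[
\Map(S(V)_+,H)^{tG}\simeq\Map(\Sigma_+,H)^{tG}.
\]
So $\chi$ maps to zero in the Tate cohomology of $S(V)$.
The Gysin sequence of $S(V)_+\to S^0\to S^V$ then shows that $\chi=e(V)x$, where $e(V)$ is the Euler class and $x\in\hat H^{1-\dim_{\mathbb R}V}$.
By \eqref{pairing}, there is $y\in\hat H^{-4}$ with $\chi y\neq0$.
Thus $x$ and $y$ have negative degrees and $xy\ne0$.
By Theorem \ref{comparison}, the Kreck product of $\partial x$ and $\partial y$ is non-zero.
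\end{proof}

\end{document}
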